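# On Differential Transcendence of Perturbative Invariants of Rational Homology Spheres and Knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Ohtsuki series of a rational homology sphere satisfies no algebraic differential equation, unless it is a rational function of a root of $q$. For integer homology spheres, and for the Kashaev series of knots, the only exceptions are Laurent polynomials. The proof rests on a criterion of algebraicity for elements of Habiro's ring. Quantum invariants satisfy its growth condition with exactly the critical exponent. Examples include Seifert manifolds and infinitely many hyperbolic homology spheres.

## 1. Introduction

T. Ohtsuki [Oh] extracted a power series
$$\tau(M)\in\mathbb Q[[q-1]]$$
from the $SO(3)$ Witten–Reshetikhin–Turaev (WRT) invariants of a rational homology sphere (RHS) $M$. R. Lawrence [La] conjectured that its $p$-adic sum at a $p$-th root of unity recovers the WRT invariant. L. Rozansky proved this for Seifert manifolds in [Ro1] and in general in [Ro2].

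For an integer homology sphere, K. Habiro [Ha2] showed that $\tau(M)$ is the Taylor series at $q=1$ of an element
$$J_M\in\varprojlim_n\mathbb Z[q]/\big((q;q)_n\big),\qquad (a;q)_n=\prod_{i=0}^{n-1}(1-aq^i),\tag{1.1}$$
whose values at roots of unity are the WRT invariants of $M$. The same ring contains an element $\kappa_K$ whose values are the Kashaev invariants of a knot $K\subset S^3$ ([HL], [Ha2]). We call its Taylor series at $q=1$ the Kashaev series of $K$.

Less is known about the analytic nature of these series. S. Garoufalidis and T. Lê [GL] proved that they are Gevrey, and they are conjectured to be resurgent [Ga]. Explicit Borel transforms are available in special cases, such as the trefoil [CG] and Seifert homology spheres [AM]. Divergent series of this kind usually arise as solutions of differential equations, so one may ask which perturbative invariants satisfy such an equation. To our knowledge, this was open for general manifolds and knots even for linear equations.

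A series $f(q)$ is *differentially algebraic* if
$$P(q,f,f',\dots,f^{(n)})=0\tag{1.2}$$
for some nonzero polynomial $P$ over $\mathbb C$. Otherwise it is *differentially transcendental*. Neither property is affected by passing to the variable $\log q$ or $q^{1/k}$, or by multiplying $f$ by a nonzero algebraic series. We call a series in $q-1$ *elementary* if it belongs to $\mathbb Q(q^{1/k})$ for some $k\ge1$. The Ohtsuki series of lens spaces are elementary.

**Theorem 1.1.**

1. *The Ohtsuki series of a RHS is differentially algebraic if and only if it is elementary.*
2. *The Ohtsuki series of an integer homology sphere $M$ is differentially algebraic if and only if $J_M\in\mathbb Z[q^{\pm1}]$.*
3. *The Kashaev series of a knot $K$ is differentially algebraic if and only if $\kappa_K\in\mathbb Z[q^{\pm1}]$.*

A Laurent polynomial is bounded on the unit circle. This gives the following consequence.

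**Corollary 1.1.** *If the WRT invariants of an integer homology sphere, or the Kashaev invariants of a knot, are unbounded on the set of roots of unity, then the corresponding series is differentially transcendental.*

Theorem 1.1 comes from an arithmetic statement, for which we need some notation. Fix an integer $B\ge1$. Let $\mathcal Z_B$ be the set of roots of unity of order prime to $B$, and let $\Phi_m$ be the $m$-th cyclotomic polynomial. Following [Ha1], put
$$R_B=\varprojlim_F\ \mathbb Z[1/B][t]/(F),\tag{1.3}$$
where $F$ runs over finite products of the $\Phi_m(t)$ with $\gcd(m,B)=1$. For $B=1$ and $t=q$ this is the ring in (1.1). The derivation $d/dt$ extends to $R_B$, and each $f\in R_B$ has Taylor series
$$T_\xi f\in\mathbb Z[1/B][\xi][[t-\xi]],\qquad \xi\in\mathcal Z_B .$$

For a place $v$ of a number field $\mathbb K$, let $|\cdot|_v$ extend the usual absolute value of $\mathbb Q$ below it, and put $\delta_v=[\mathbb K_v:\mathbb Q_v]/[\mathbb K:\mathbb Q]$. The height of $\alpha\in\mathbb K$ is $h(\alpha)=\sum_v\delta_v\log\max(1,|\alpha|_v)$. We call $f\in R_B$ *tame* if for each $j\ge0$ there is a constant $C_j$ such that
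$$h\big(f^{(j)}(\xi)\big)\le C_j\,\frac{m}{\varphi(m)}\,(\log m)^2\tag{1.4}$$
for all $\xi\in\mathcal Z_B$ of order $m\ge2$. Here $\varphi$ is Euler's function.

**Theorem 1.2.** *Let $f\in R_B$ be tame. If $T_1f$ is differentially algebraic, then $T_1f\in\mathbb Q(t^{1/k})$ for some $k$. If in addition $B=1$, then $f\in\mathbb Z[t^{\pm1}]$.*

The proof goes as follows. A differential equation spreads from $t=1$ to all roots of unity in $\mathcal Z_B$. It is nonsingular at the roots of some prime order $\ell$, and at the roots of order $\ell p$ for almost all primes $p$. At these points the Taylor series converge, with radii controlled by (1.4). A root of order $\ell p$ is $p$-adically close to a root of order $\ell$. Each prime $p$ then contributes a gain of order
$$\frac{(\log p)^2}{p\cdot(\text{height at order }\ell p)}\ \gg\ \frac1p\tag{1.5}$$
to a Diophantine inequality. The total gain is infinite because $\sum1/p$ diverges, and this forces $f$ to be algebraic.

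Proving algebraicity by an auxiliary polynomial and the product formula is the method of D. and G. Chudnovsky [CC], Y. André [An] and J.-B. Bost [Bo]; see also [BC]. Assigning different weights to different points goes back to D. Cantor [Ca]. Gaining a factor $p$ from a resultant for each of many primes is familiar from the work of E. Dobrowolski [Do]. Y. H. J. Lam and D. Litt [LL] conjecture that integrality of the Taylor series at one nonsingular point already implies algebraicity. We do not use this conjecture.

Theorem 1.2 is proved in Section 2. In Section 3 we show that sums of ratios of $q$-factorials are tame. In Section 4 we put the perturbative invariants in this form and deduce Theorem 1.1. Section 5 contains examples. In Section 6 we show that the exponent $2$ in our criterion cannot be increased.

## 2. Cyclotomic Series

We will use the values of cyclotomic resultants [Ap]. For $m<m'$,
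$$|\operatorname{Res}(\Phi_m,\Phi_{m'})|=\begin{cases}p^{\varphi(m)}&\text{if }m'/m\text{ is a power of a prime }p,\\ 1&\text{otherwise.}\end{cases}\tag{2.1}$$

In this section all orders of roots of unity at which elements of $R_B$ are expanded are prime to $B$. By Galois symmetry, the order of vanishing of $T_\xi g$ depends only on the order $m$ of $\xi$. We denote it by $\operatorname{ord}_m g$. The first two lemmas are standard (cf. [Ha1]).

**Lemma 2.1.** *Let $g\in R_B$, let $\xi$ have order $m$, and suppose that $T_\xi g\ne0$. Let $m_1,\dots,m_s$ be distinct and different from $m$, and let $\operatorname{ord}_{m_i}g\ge e_i$. Then the first nonzero coefficient of $T_\xi g$ is divisible by $\prod_i\Phi_{m_i}(\xi)^{e_i}$ in $\mathbb Z[1/B][\xi]$.*

*Proof of Lemma 2.1.* Put $e=\operatorname{ord}_mg$ and $F=\Phi_m^e\prod_i\Phi_{m_i}^{e_i}$. Replace $g$ by a polynomial congruent to it modulo $\Phi_mF$. This changes neither the hypotheses nor the coefficient in question. The polynomial is divisible by $F$ over $\mathbb Q$, and hence over $\mathbb Z[1/B]$, because $F$ is monic. $\Box$

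**Lemma 2.2.** *The map $T_\xi$ is injective on $R_B$ for every $\xi\in\mathcal Z_B$.*

*Proof of Lemma 2.2.* Suppose that $\operatorname{ord}_mg<\infty$ and $\operatorname{ord}_{m'}g=\infty$, where $m'/m=p^{\pm1}$. By Lemma 2.1, a nonzero element of $\mathbb Z[1/B][\xi]$, with $\xi$ of order $m$, is divisible by all powers of $\Phi_{m'}(\xi)$. Taking norms and using (2.1), we get a contradiction, since $p\nmid B$.

Any two orders are joined by a chain of such steps. So if one Taylor series of $g$ vanishes, they all do. Then $g$ is zero in each quotient in (1.3). $\Box$

Next we describe the algebraic elements of $R_B$. We need the cyclotomic irreducibility theorem of R. Dvornicich and U. Zannier [DZ]:

> *If $F\in\mathbb Q^{\rm ab}[u,y]$ has positive degree in $y$, and $F(u^j,y)$ is irreducible over $\mathbb Q^{\rm ab}$ for every $j\ge1$, then $F(\eta,y)$ is irreducible over $\mathbb Q^{\rm ab}$ for all but finitely many roots of unity $\eta$.*

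**Lemma 2.3.** *Let $f\in R_B$, and let $T_1f$ be algebraic over $\mathbb Q(t)$. Then $T_1f\in\mathbb Q(t^{1/k})$ for some $k$. If $B=1$, then $f\in\mathbb Z[t^{\pm1}]$.*

*Proof of Lemma 2.3.* Choose $k$ so that the degree of $T_1f$ over $\mathbb Q(t^{1/k})$ is least. Let $F\in\mathbb Z[u,y]$ be irreducible with $F(t^{1/k},T_1f)=0$. By the choice of $k$, every $F(u^j,y)$ is irreducible over $\mathbb Q$. It remains irreducible over $\overline{\mathbb Q}$, because its function field embeds in $\mathbb Q((t-1))$, in which $\mathbb Q$ is algebraically closed.

Let $\zeta$ have prime order $p\nmid kB$. The $p$-adic sum of $T_1f$ at $t=\zeta$ is $f(\zeta)$. Indeed, if $g$ is a polynomial congruent to $f$ modulo $(t-1)^N\Phi_p$, then
$$g(\zeta)=f(\zeta),\qquad T_1f-g\in(t-1)^N\mathbb Z_p[[t-1]],$$
and we let $N\to\infty$. The $p$-adic sum of the binomial series $t^{1/k}$ is $\eta=\zeta^{k^*}$, where $kk^*\equiv1\pmod p$. Thus $F(\eta,y)$ has the root $f(\zeta)\in\mathbb Q^{\rm ab}$. This happens for infinitely many $\eta$, so $\deg_yF=1$.

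Now let $B=1$. Take an irreducible $F\in\mathbb Z[t,y]$ with $F(t,T_1f)=0$. By Lemma 2.2, $F(t,f)=0$ in $R_1$. Every $\alpha\in\overline{\mathbb F}_p^{\times}$ is a zero of a cyclotomic polynomial, so there is a homomorphism
$$R_1\to\mathbb F_p(\alpha),\qquad t\mapsto\alpha.\tag{2.2}$$
By Hilbert's irreducibility theorem, there is an integer $a\ne0$ such that $F(a,y)$ is irreducible over $\mathbb Q$ of degree $\deg_yF$. By (2.2), it has a root modulo every prime not dividing $a$. A transitive permutation group of degree greater than $1$ contains an element without fixed points. Chebotarev's theorem therefore gives $\deg_yF=1$.

So $Qf=P$ for some $P,Q\in\mathbb Z[t]$ that are coprime over $\mathbb Q$. If $Q$ had a nonzero root, then modulo a large prime it would have a nonzero root that is not a root of $P$. This contradicts (2.2). Hence $Q$ is a monomial. Since $T_1f$ has integer coefficients, $f\in\mathbb Z[t^{\pm1}]$. $\Box$

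To state the criterion of algebraicity, write $T_\xi f=\sum_ka_k(t-\xi)^k$ for $\xi$ of order $m$. For each place $v$ of $\mathbb Q(\xi)$ put
$$M_v=\max\Big(1,\ \sup_{k\ge0}|a_k|_v^{1/(k+1)}\Big),\qquad r_f(m)=1+\sum_v\delta_v\log M_v\ \in[1,\infty].\tag{2.3}$$
Only the archimedean places and the places dividing $B$ contribute to this sum. We denote these places by $v\mid B\infty$.

**Proposition 2.1.** *Let $f\in R_B$. Suppose that for some $m$ we have $r_f(m)<\infty$ and*
$$\sum_{p\nmid Bm}\frac{(\log p)^2}{p\;r_f(mp)}=\infty,\tag{2.4}$$
*the sum being over primes. Then $T_1f$ is algebraic over $\mathbb Q(t)$.*

*Proof of Proposition 2.1.* Suppose that $T_1f$ is transcendental. Write $r_i=r_f(mi)$ and introduce the weights
$$w_1=1,\qquad w_p=\frac{\log p}{2(p-1)\,r_p}.\tag{2.5}$$
By (2.4) there is a finite set $\mathcal P$ of primes $p\nmid Bm$, all with $r_p<\infty$, such that
$$\sum_{p\in\mathcal P}w_p\log p>r_1.\tag{2.6}$$
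Put $I=\{1\}\cup\mathcal P$. For $i\in I$ let $\xi_i$ be a root of unity of order $mi$. These data are now fixed, and the implied constants below may depend on them.

Let $N$ be large and put $L=\lfloor N^{2/3}\rfloor$. For $0\le a,b\le L$, the series $T_{\xi_i}(t^af^b)$ is a product of $2L$ series, each equal to $1$, $t$ or $T_{\xi_i}f$. The $k$-th coefficient of each factor has absolute value at most $M_v^{k+1}$. Hence the $k$-th coefficient $c_k$ of the product satisfies
$$|c_k|_v\le(\epsilon_vM_v)^{k+2L},\tag{2.7}$$
where $\epsilon_v=2$ for archimedean $v$ and $\epsilon_v=1$ otherwise.

We look for a nonzero $Q\in\mathbb Z[t,y]$, of degree at most $L$ in each variable, such that $g=Q(t,f)$ satisfies
$$\operatorname{ord}_{mi}g\ge w_iN\qquad(i\in I).\tag{2.8}$$
Expand the Taylor coefficients in fixed $\mathbb Z$-bases of the rings $\mathbb Z[\xi_i]$ and clear the powers of $B$. By (2.7), the conditions (2.8) become $O(N)$ linear equations with integer coefficients of size $e^{O(N)}$. There are $(L+1)^2\ge N^{4/3}$ unknowns. Siegel's lemma gives a nonzero solution with
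$$\log\|Q\|=O\big(N\cdot N/N^{4/3}\big)=O(N^{2/3}),\tag{2.9}$$
where $\|Q\|$ is the sum of the absolute values of the coefficients.

By our assumption $g\ne0$. So all the numbers $e_i=\operatorname{ord}_{mi}g$ are finite, by Lemma 2.2. Choose $i\in I$ for which $e_i/w_i$ is least, and call this ratio $N'$. Then
$$N'\ge N,\qquad e_i=w_iN',\qquad e_j\ge w_jN'\quad(j\in I).$$
Let $\gamma$ be the first nonzero coefficient of $T_{\xi_i}g$, and put
$$A=\sum_{v\mid B\infty}\delta_v\log|\gamma|_v .$$
From (2.7), (2.9) and $\log2<1$ we get
$$A\le r_i(e_i+2L)+\log\|Q\|=r_iw_iN'+O(N^{2/3}).\tag{2.10}$$

For a lower bound, suppose that $\gamma$ is divisible in $\mathbb Z[1/B][\xi_i]$ by an element $\beta\in\mathbb Z[\xi_i]$ whose norm is prime to $B$. The product formula gives
$$A=-\sum_{v\nmid B\infty}\delta_v\log|\gamma|_v\ \ge\ \frac{\log|\operatorname{Norm}\beta|}{\varphi(mi)}.\tag{2.11}$$

If $i=1$, Lemma 2.1 allows us to take $\beta=\prod_{p\in\mathcal P}\Phi_{mp}(\xi_1)^{e_p}$. By (2.1) and (2.11),
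$$A\ge\sum_{p\in\mathcal P}e_p\log p\ge N'\sum_{p\in\mathcal P}w_p\log p .$$
In view of (2.6), this contradicts (2.10) for large $N$.

If $i=p\in\mathcal P$, we take $\beta=\Phi_m(\xi_p)^{e_1}$. Since $\varphi(mp)=(p-1)\varphi(m)$, we obtain
$$A\ge\frac{e_1\log p}{p-1}\ge\frac{N'\log p}{p-1}=2r_pw_pN' .$$
This also contradicts (2.10) for large $N$. $\Box$

A differential equation supplies the bounds on $r_f$ that the criterion requires.

**Lemma 2.4.** *Let $f\in R_B$, and let $T_1f$ be differentially algebraic. Then there are a nonzero $s\in R_B$, an integer $n$ and a constant $C$ such that*
$$r_f(m)\le C\Big(1+\sum_{j=0}^nh\big(f^{(j)}(\xi)\big)\Big)\tag{2.12}$$
*whenever $\xi\in\mathcal Z_B$ has order $m$ and $s(\xi)\ne0$.*

*Proof of Lemma 2.4.* Since $T_1f$ has rational coefficients, it satisfies an equation given by a nonzero $P\in\mathbb Z[t,y_0,\dots,y_n]$. Choose $P$ with $n$ least, and then with the least degree in $y_n$. By Lemma 2.2, the relation $P(t,f,\dots,f^{(n)})=0$ holds in $R_B$. By minimality,
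$$s=\frac{\partial P}{\partial y_n}(t,f,\dots,f^{(n)})\ne0 .$$

Suppose that $s(\xi)\ne0$, and consider the vector of Taylor series at $\xi$
$$Y=(t,f,\dots,f^{(n)},1/s).$$
Differentiating the equation expresses $sf^{(n+1)}$ as an integer polynomial in $t,f,\dots,f^{(n)}$. Also $(1/s)'=-s'/s^2$. Therefore $Y'=G(Y)$, where the components $G_i$ are integer polynomials independent of $\xi$. Choose $c,d\ge1$ with $\|G_i\|\le c$ and $\deg G_i\le d$.

Applying the derivation $\sum_iG_i\,\partial/\partial Y_i$ repeatedly, we find $f^{(k)}=H_k(Y)$ for integer polynomials $H_k$. They satisfy
$$\deg H_k\le1+kd\le d(k+1),\qquad\|H_{k+1}\|\le c\,\deg H_k\,\|H_k\|.$$
Hence $\|H_k\|\le(cd)^kk!$.

Put $U_v=\max_i|Y_i(\xi)|_v$. It is at least $1$, since $|\xi|_v=1$. The coefficient $a_k=H_k(Y(\xi))/k!$ satisfies
$$|a_k|_v\le(cd)^kU_v^{d(k+1)}\quad(v\mid\infty),\qquad |a_k|_v\le|B|_v^{-k}U_v^{d(k+1)}\quad(v\mid B).$$
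Since $h(1/\alpha)=h(\alpha)$, it follows that
$$r_f(m)\le1+\log(cdB)+d\Big(h(s(\xi))+\sum_{j=0}^nh\big(f^{(j)}(\xi)\big)\Big).$$
Finally, $s(\xi)$ is a fixed integer polynomial in $\xi$ and the $f^{(j)}(\xi)$. Its height is therefore $O\big(1+\sum_jh(f^{(j)}(\xi))\big)$. $\Box$

*Proof of Theorem 1.2.* Take $s$ from Lemma 2.4. Choose a prime $\ell\nmid B$ that does not divide the numerator of the first nonzero coefficient of $T_1s$. Since $\Phi_\ell(1)=\ell$, Lemma 2.1 shows that $s(\zeta)\ne0$ for $\zeta$ of order $\ell$. So $r_f(\ell)<\infty$.

If $s$ vanishes at the roots of order $\ell p$, where $p\nmid B\ell$, then by Lemma 2.1 and (2.1) the prime $p$ divides the norm of $s(\zeta)$. This happens for only finitely many $p$. For all other $p$, (2.12) and (1.4) give
$$r_f(\ell p)=O\big((\log p)^2\big),$$
because $\ell p/\varphi(\ell p)\le3$. As $\sum1/p$ diverges, (2.4) holds with $m=\ell$. The theorem now follows from Proposition 2.1 and Lemma 2.3. $\Box$

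## 3. Sums of $q$-Factorials

In this section and the next one, $q=t^B$. A *factorial term* of size $n$, with constant $C$, is a rational function
$$\pm\,t^e\prod_{i=1}^C(q;q)_{k_i}^{\pm1},\qquad e\in\mathbb Z,\quad|e|\le Cn^2,\quad0\le k_i\le Cn.\tag{3.1}$$
We call $f\in R_B$ a *factorial sum* if there is an integer $C$ with the following property. For every $n\ge1$ there is a sum $f_n$ of at most $Cn^C$ terms (3.1) such that, at each $\xi\in\mathcal Z_B$ of order $m$,
$$T_\xi f-f_n=O\big((t-\xi)^{\lfloor n/m\rfloor-1}\big).\tag{3.2}$$

**Proposition 3.1.** *Every factorial sum is tame.*

A $q$-factorial can be exponentially large or small at an individual root of unity. The proposition holds because this is rare among Galois conjugates. Much finer results on these products are known ([BD], [AB]), but the average that we need has a short proof.

Let $m\ge2$ and $\omega=e^{2\pi i/m}$. For $a$ prime to $m$ put
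$$W(a)=\max_{0\le k<m}\Big|\log\big|(\omega^a;\omega^a)_k\big|\Big|.$$

**Lemma 3.1.**
$$\frac1{\varphi(m)}\sum_{a\in(\mathbb Z/m)^\times}W(a)\le2+\frac m{\varphi(m)}(1+\log m)\log m .$$

*Proof of Lemma 3.1.* Put $\rho=1-1/m$. For $|z|=1$ we have $|1-\rho z|^2=\rho|1-z|^2+m^{-2}$. Since $\rho\ge1/2$, this gives for $z\ne1$
$$0\le\log|1-\rho z|-\log|1-z|-\tfrac12\log\rho\le\frac1{m^2|1-z|^2}.$$
Let $\langle x\rangle$ be the distance from $x$ to $\mathbb Z$. Then $|1-\omega^j|\ge4\langle j/m\rangle$. So the right side, summed over $z=\omega,\dots,\omega^{m-1}$, is less than $1/4$. Also $(m-1)|\log\rho|\le1$. Thus for $k<m$ the number $\log|(\omega^a;\omega^a)_k|$ differs by at most $1$ from
$$\sum_{j=1}^k\log|1-\rho\omega^{aj}|=-\operatorname{Re}\sum_{\nu\ge1}\frac{\rho^\nu}\nu\sum_{j=1}^k\omega^{a\nu j}.$$
The terms with $m\mid\nu$ contribute at most $-\log(1-\rho^m)<1$ in absolute value. Summing the geometric progressions in the other terms, we get
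$$W(a)\le2+\sum_{m\nmid\nu}\frac{\rho^\nu}\nu\cdot\frac1{2\langle a\nu/m\rangle}.\tag{3.3}$$

Fix $\nu$ not divisible by $m$, and put $g=\gcd(\nu,m)$ and $m'=m/g$. Modulo $1$, the number $a\nu/m$ is a nonzero multiple of $1/m'$. Each value occurs for at most $g$ residues $a$. Hence
$$\sum_a\frac1{2\langle a\nu/m\rangle}\le g\sum_{1\le j\le m'/2}\frac{m'}j\le m(1+\log m).$$
It remains to average (3.3) and use $\sum_\nu\rho^\nu/\nu=\log m$. $\Box$

*Proof of Proposition 3.1.* Fix $j$. The implied constants will depend only on $j$, $B$ and $C$. Let $\xi\in\mathcal Z_B$ have order $m\ge2$, and put $n=(j+2)m$. By (3.2), the function $f_n$ is regular at $\xi$ and $f^{(j)}(\xi)=f_n^{(j)}(\xi)$. Substitute $t=\xi(1+x)$. Note that $\xi^B$ also has order $m$, so that
$$(\xi^B;\xi^B)_{m-1}=m.\tag{3.4}$$

First we bound the denominator. Put $E=C(j+2)$. For $k\le Cn$ we have
$$(q;q)_k=x^\nu(u_0+u_1x+\cdots),\qquad\nu=\lfloor k/m\rfloor\le E,\qquad u_i\in\mathbb Z[\xi],$$
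where
$$u_0=\pm(Bm)^\nu\,\nu!\;m^\nu\,(\xi^B;\xi^B)_{k-\nu m}.$$
By (3.4), $u_0$ divides the integer $D=(Bm)^{2E+1}E!$. The coefficient of $x^i$ in $(u_0+u_1x+\cdots)^{-1}$ lies in $u_0^{-i-1}\mathbb Z[\xi]$. A term (3.1) has a pole of order at most $CE$ at $x=0$. So its coefficient of $x^j$ lies in $D^{-(j+CE+C)}\mathbb Z[\xi]$. The finite places therefore contribute $O(\log m)$ to $h(f^{(j)}(\xi))$.

Now take a complex embedding $\xi=\omega^a$. Consider the circle $|x|=\eta$, where $\eta=m^{-c}$ and $c$ is a sufficiently large constant. On this circle $|t^e|\le2$ for the exponents $e$ in (3.1).

If $i\le Cn$ and $m\nmid i$, then $|1-\xi^{Bi}|\ge4/m$. Hence
$$1-q^i=(1-\xi^{Bi})\big(1+O(m^2\eta)\big)\qquad\text{for }|x|\le\eta .$$
For large $c$, the product of any subset of these $O(m)$ correction factors has modulus between $1/2$ and $2$.

There are at most $E$ indices $i\le Cn$ divisible by $m$. For each of them, $1-q^i$ vanishes in the disc only at $x=0$, and $\eta/2\le|1-q^i|\le1$ on the circle.

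By (3.4), each complete period of the remaining factors contributes $m$. So on the circle
$$\Big|\log|(q;q)_k|\Big|\le W(aB)+O(\log m)\qquad(k\le Cn).$$
Thus $f_n$ is holomorphic in the disc, and $\log|f_n|\le C\,W(aB)+O(\log m)$ on its boundary. Cauchy's inequality gives
$$\log\max\big(1,|f^{(j)}(\omega^a)|\big)\le C\,W(aB)+O(\log m).$$
Averaging over $a$ with Lemma 3.1, we obtain (1.4). $\Box$

## 4. Knots and Rational Homology Spheres

Let $J_{\mathcal L}(n_1,\dots,n_\mu)$ be the colored Jones polynomial of a zero-framed link $\mathcal L\subset S^3$. The colors are dimensions of representations, and the unknot has the value
$$[n]=\frac{q^{n/2}-q^{-n/2}}{q^{1/2}-q^{-1/2}}.$$

We say that a family of rational functions, indexed by tuples of integers between $0$ and $n$, is *short* if each member is a sum of at most $Cn^C$ terms (3.1). The constant $C$ must be independent of $n$. Products of a fixed number of short families are short, and so are sums over polynomially many indices.

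Two observations will show that our invariants are factorial sums.

First, fix a diagram of $\mathcal L$ and let the colors be at most $n$. The $R$-matrix state sum [KM] has polynomially many states. The weight of a state is a sign, times a power of $q^{1/4}$ with exponent $O(n^2)$, times a bounded number of factors $(q;q)_k^{\pm1}$ with $k=O(n)$. The same holds after multiplying or dividing by the $[n_i]$. If the result belongs to $\mathbb Q(q)$, the terms with fractional exponents cancel and can be discarded. So the result is short.

Second, put $x_n=q^n+q^{-n}$. Then
$$x_n-x_i=q^{-n}(1-q^{n+i})(1-q^{n-i}).\tag{4.1}$$
A product of these differences over an interval of indices $i\ne n$ is a factorial term. Hence Newton's divided differences of a short family, taken at consecutive nodes $x_i$, form a short family.

**Lemma 4.1.** *For every knot $K$, the element $\kappa_K\in R_1$ is a factorial sum.*

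*Proof of Lemma 4.1.* Habiro's expansion [Ha2] reads
$$\frac{J_K(n)}{[n]}=\sum_{k\ge0}c_K(k)\prod_{i=1}^k(x_n-x_i),\qquad c_K(k)\in\mathbb Z[q^{\pm1}].$$
The element $\kappa_K$ is obtained by replacing $x_n$ by $2$:
$$\kappa_K=\sum_{k\ge0}(-1)^kq^{-k(k+1)/2}\,c_K(k)\,(q;q)_k^2.\tag{4.2}$$
The coefficient $c_K(k)$ is the divided difference of $J_K(n)/[n]$ at $x_1,\dots,x_{k+1}$, so it is short. The $k$-th term of (4.2) vanishes to order at least $2\lfloor k/m\rfloor$ at a root of order $m$. We can therefore take for $f_n$ the sum of the terms with $k<n$. $\Box$

For a RHS we use the Gaussian surgery formula. Put
$$\sigma_k(z)=\prod_{i=0}^k(z+z^{-1}-x_i)=z^{-k-1}(1-z)\prod_{i=-k}^k(1-zq^i).\tag{4.3}$$
For an integer $b\ne0$, let $\mathcal G_b$ be the map on Laurent polynomials in $z$ that is linear over functions of $q$ and satisfies
$$\mathcal G_b(z^a)=q^{-a^2/b}.$$
It is the Gaussian average over $n$, with $z=q^n$ and weight $q^{bn^2/4}$. We need three known results.

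**(a)** ([Ha2]; in this form, [BBL].) Let $\mathcal L$ be a zero-framed link with $\mu$ components and zero linking numbers. Then
$$J_{\mathcal L}(\mathbf n)\prod_{i=1}^\mu[n_i]=\sum_{\mathbf k\ge0}c_{\mathcal L}(\mathbf k)\prod_{i=1}^\mu\frac{\sigma_{k_i}(q^{n_i})}{(1-q)(q^{k_i+1};q)_{k_i+1}},\tag{4.4}$$
where
$$c_{\mathcal L}(\mathbf k)\in\frac{(q^{k+1};q)_{k+1}}{1-q}\,\mathbb Z[q^{\pm1}],\qquad k=\max_ik_i.\tag{4.5}$$

**(b)** ([Le]; see also [BBL].) If $M$ is obtained by surgery on such a link with nonzero integer coefficients $b_1,\dots,b_\mu$, then $\tau(M)=c\,q^rf$ in $\mathbb Q[[q-1]]$. Here $c\in\mathbb Q^\times$, $r\in\mathbb Q$, and
$$f=\sum_{\mathbf k\ge0}c_{\mathcal L}(\mathbf k)\prod_{i=1}^\mu\frac{\mathcal G_{b_i}(\sigma_{k_i})}{(q^{k_i+1};q)_{k_i+1}}.\tag{4.6}$$

**(c)** ([Oh].) The series $\tau$ is multiplicative under connected sum. It is nonzero and elementary for lens spaces. Every RHS has a connected sum with lens spaces that admits a surgery presentation as in (b).

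Take $B=|b_1\cdots b_\mu|$. Then each term of (4.6) is a rational function of $t=q^{1/B}$.

The next lemma is known [Le]. We include a direct proof. It uses the fact that a Gaussian average halves the order of vanishing, an estimate that appears at $q=1$ in [Ro1, Section 3].

**Lemma 4.2.** *If $b$ divides $B$, then $\mathcal G_b(\sigma_k)/(q^{k+1};q)_{k+1}$ has no pole at any $t=\xi\in\mathcal Z_B$.*

*Proof of Lemma 4.2.* Let $\xi$ have order $m$. Put $t=\xi e^x$, $\beta=B/b$ and $\nu=\lfloor(2k+1)/m\rfloor$. The denominator vanishes at $x=0$ to order
$$\nu-\lfloor k/m\rfloor=\nu-\lfloor\nu/2\rfloor=\lceil\nu/2\rceil .$$

For any integer $a$,
$$\mathcal G_b\big(z^a(1-z^m)^j\big)=\xi^{-\beta a^2}\sum_{i=0}^j(-1)^i\binom ji e^{-\beta x(a+mi)^2}.\tag{4.7}$$
The coefficient of $x^l$ in the exponential is a polynomial of degree $2l$ in $i$. The $j$-th finite difference kills it when $2l<j$. So (4.7) vanishes to order at least $\lceil j/2\rceil$.

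The last product in (4.3) contains $\nu$ disjoint runs of $m$ consecutive factors. Each run is congruent to $1-z^m$ modulo $x$. Thus $\sigma_k$ is a combination of the expressions $x^{\nu-j}z^a(1-z^m)^j$, $0\le j\le\nu$, with coefficients in $\mathbb C[[x]]$. Its Gaussian average vanishes to order at least
$$\min_{0\le j\le\nu}\big(\nu-j+\lceil j/2\rceil\big)=\lceil\nu/2\rceil .\qquad\Box$$

**Lemma 4.3.** *The series (4.6) converges in $R_B$ to a factorial sum.*

*Proof of Lemma 4.3.* By Lemma 4.2, the reduced denominator of each fraction in (4.6) is a product of a power of $t$ and of polynomials $\Phi_{m'}(t)$ with $\gcd(m',B)>1$. All these factors are invertible in $R_B$. Indeed, if $\gcd(m,B)=1$, then $\Phi_m(0)=\pm1$, and $\operatorname{Res}(\Phi_m,\Phi_{m'})$ is a unit of $\mathbb Z[1/B]$ by (2.1). So every term of (4.6) lies in $R_B$.

By (4.5), a term with $\max_ik_i\ge n$ is divisible by $\Phi_m^{\lfloor n/m\rfloor-1}$ for each $m\le n$ prime to $B$. Hence the series converges, and the sum $f_n$ of the terms with $\max_ik_i<n$ satisfies (3.2).

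It remains to see that $f_n$ is short. The left side of (4.4) is short, and we extend it by zero when some $n_i=0$. Then (4.4) is its Newton expansion. So the quantity
$$c_{\mathcal L}(\mathbf k)\Big/\prod_i(1-q)(q^{k_i+1};q)_{k_i+1}$$
is its divided difference at the nodes $x_0,\dots,x_{k_i+1}$ in the $i$-th variable, and is short as well. The family $\mathcal G_b(\sigma_k)$ is short by (4.3) and the $q$-binomial theorem. Multiplying these families by one another and by $(1-q)^\mu$, and summing over $\mathbf k$, we get $f_n$. $\Box$

*Proof of Theorem 1.1.* Elementary series are algebraic, so they are differentially algebraic. We prove the converse statements.

Let $\tau(M)$ be differentially algebraic. By (c), we may assume that $M$ has a presentation as in (b). Then the series (4.6) is differentially algebraic in $t$. By Lemma 4.3 and Proposition 3.1, it is the Taylor series of a tame element of $R_B$. By Theorem 1.2 it is elementary, and hence so is $\tau(M)$. This proves part 1.

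If $M$ is an integer homology sphere, it follows that $T_1J_M=\tau(M)$ is algebraic. Lemma 2.3 gives $J_M\in\mathbb Z[q^{\pm1}]$, which proves part 2.

Part 3 follows from Lemma 4.1, Proposition 3.1 and Theorem 1.2. $\Box$

## 5. Examples

**Seifert manifolds.** Let $M$ be a Seifert RHS over $S^2$ with $N\ge3$ exceptional fibers, of orders $p_1,\dots,p_N\ge2$. Put $\hbar=\log q$ and
$$\frac{\prod_{j=1}^N\sinh(y/p_j)}{\sinh^{N-2}y}=\sum_kg_ky^{2k}.\tag{5.1}$$
By the Gaussian integral formula in [Ro1, Section 2], the series $\tau(M)$ equals, up to a nonzero factor rational in a root of $q$,
$$\sum_kg_k\,(2k-1)!!\,(a\hbar)^k$$
for some $a\in\mathbb Q^\times$. The function (5.1) has a pole at $y=\pi i$. Hence $\limsup|g_k|^{1/k}>0$, and $\tau(M)$ diverges. Elementary series converge, so $\tau(M)$ is differentially transcendental.

**The figure-eight knot.** For this knot $c_K(k)=1$ for all $k$. By (4.2), at a root of unity $\xi$ of order $m$,
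$$\kappa_{4_1}(\xi)=\sum_{k=0}^{m-1}|(\xi;\xi)_k|^2\ge|(\xi;\xi)_{m-1}|^2=m^2 .$$
By Corollary 1.1, the expansion of $\sum_k(q;q)_k(q^{-1};q^{-1})_k$ at $q=1$ satisfies no algebraic differential equation. No knowledge of its Borel transform is needed.

**Hyperbolic homology spheres.** Let $M_n$ be obtained by $1/n$ surgery on the figure-eight knot, with $|n|\ge2$. K. H. Wong and T. Yang [WY] proved that its WRT invariants at $q=e^{4\pi i/r}$, $r$ odd, grow exponentially in $r$. Therefore $\tau(M_n)$ is differentially transcendental.

The same conclusion holds for every hyperbolic knot that satisfies Kashaev's volume conjecture [Ka], and for every hyperbolic integer homology sphere that satisfies the conjecture of Q. Chen and T. Yang [CY].

## 6. Discussion

The proof of Theorem 1.2 has little room to spare. The average in Lemma 3.1 is bounded by a multiple of $(\log m)^2$, and this turns (2.4) into the barely divergent series $\sum1/p$. The next statement shows that $2$ is the true threshold for Proposition 2.1.

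**Proposition 6.1.** *For every $\varepsilon>0$ there is an $f\in R_1$ such that $T_1f$ is transcendental over $\mathbb Q(t)$ and $r_f(m)=O\big((1+\log m)^{2+\varepsilon}\big)$ for all $m\ge1$.*

*Proof of Proposition 6.1.* Put $\lambda(m)=1+\log m$ and $w_m=1/(m\lambda(m)^{1+\varepsilon})$. Arrange the pairs $(m,k)$, with $m\ge1$ and $k\ge0$, in a sequence along which $(k+1)/w_m$ does not decrease. Let $F_{m,k}$ be the product of the $\Phi_{m'}$ over all earlier pairs $(m',k')$. It contains $\Phi_m$ exactly $k$ times, and any other $\Phi_{m'}$ at most $(k+1)w_{m'}/w_m$ times. Every series
$$f=\sum_{(m,k)}g_{m,k}F_{m,k},\qquad g_{m,k}\in\mathbb Z[t],$$
converges in $R_1$.

Let $\xi$ have order $m$, and let $\gamma$ be the first nonzero Taylor coefficient of $F_{m,k}$ at $\xi$. Write $\Lambda$ for the von Mangoldt function. We have $\Phi_m'(\xi)\mid m$, and $d\,\varphi(m/d)\le2\varphi(m)$ for every prime power $d\mid m$. So (2.1) gives
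$$\frac{\log|\operatorname{Norm}\gamma|}{\varphi(m)}\le k\log m+(k+1)\lambda(m)^{1+\varepsilon}\Big(\sum_{d\ge2}\frac{\Lambda(d)}{d\,\lambda(d)^{1+\varepsilon}}+2\sum_{d\mid m}\Lambda(d)\Big).$$
The first sum converges by Chebyshev's estimate, and the second equals $\log m$. The right side is therefore $O\big((k+1)\lambda(m)^{2+\varepsilon}\big)$.

The $k$-th coefficient $a_k$ of $T_\xi f$ does not depend on the terms after $(m,k)$. By choosing $g_{m,k}$, we can make it any element of a given coset of $\gamma\mathbb Z[\xi]$. By Minkowski's theorem, this ideal contains an element $\beta\ne0$ whose conjugates all have modulus at most $m^{1/2}|\operatorname{Norm}\gamma|^{1/\varphi(m)}$. Reducing modulo the lattice with basis $\beta\xi^i$, $0\le i<\varphi(m)$, we find at least two elements of the coset whose conjugates all have modulus at most
$$2m^{3/2}|\operatorname{Norm}\gamma|^{1/\varphi(m)}.$$

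Making one of these two choices at every step, we obtain uncountably many elements $f$ with the required bound on $r_f$. By Lemma 2.3, only countably many of them are algebraic. $\Box$

Our results have two immediate extensions. First, by Lemma 2.2, parts 2 and 3 of Theorem 1.1 hold for the Taylor series at every root of unity. Second, tame elements form a ring closed under differentiation. So every integer polynomial in $q^{\pm1}$, in the invariants $J_M$ and $\kappa_K$ of any collection of homology spheres and knots, and in their derivatives, is either a Laurent polynomial or differentially transcendental.

We have not determined which manifolds and knots fall into the elementary case of Theorem 1.1. A complete list would in particular decide whether the WRT invariants distinguish $S^3$ from all other homology spheres. We have also treated only $sl_2$. Theorem 1.2 would apply to the unified invariants of other simple Lie algebras once (1.4) is established for them.
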